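\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\acl}{\mathrm{acl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{para}[thm]{}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim1}{Claim 1}
\newtheorem*{claim2}{Claim 2}

\begin{document}

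\title{Genus one curves, fields of SU-rank one\\ and the local-global principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bounded PAC and PRC fields are model theoretically tame. We study the converse,
namely whether tameness forces the existence of rational points, for curves of
genus one and arbitrary period. Let $K$ be a field of characteristic $0$ and
SU-rank one, and let $E$ be an elliptic curve over $K$. We prove that every
torsor under $E$ has a rational point in two situations. In the first, the
absolute Galois group of $K$ is procyclic of even order and $\End_K(E)=\Z$. In
the second, the Galois group is arbitrary, $K$ is algebraically bounded, and $E$
is a quadratic twist of a curve defined over an algebraically closed subfield.
For ordered fields we deduce the local-global principle of PRC fields for these
curves. These are cases of the conjecture that supersimple fields are PAC, which
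we do not settle.
\end{abstract}

\tableofcontents

\section{Introduction}

Following Ax \cite{Ax}, one calls a field \emph{pseudo algebraically closed}
(PAC) when all geometrically integral varieties over it have rational points.
In the \emph{pseudo real closed} (PRC) fields of Prestel \cite{Pre}, this is
only required of the varieties that have smooth points in all real closures.
Both notions are local-global principles, and both lead to tame first order
theories when the field is \emph{bounded}, that is, has finitely many extensions
of each degree. Bounded perfect PAC fields are supersimple of SU-rank one
\cite{Hru,ChPi}. Montenegro \cite{Mon} confirmed a conjecture of Chernikov,
Kaplan and Simon \cite{CKS} by showing that, among PRC fields, the NTP$_2$ ones
are exactly the bounded ones. She also showed that a bounded PRC field with
$n\geq1$ orderings has burden $n$.

In these theorems the local-global principle is a hypothesis. To classify tame
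fields one has to obtain it as a conclusion. The basic case, in which there are
no orderings or valuations, is Pillay's conjecture that infinite supersimple
fields are PAC. Such fields are perfect and bounded by Pillay and Poizat
\cite{PiPo}. They have trivial Brauer group by Pillay, Scanlon and Wagner
\cite{PSW}, so conics have points. Martin-Pizarro and Pillay \cite{MP} found
generic points on elliptic and hyperelliptic curves of generic modulus.
Martin-Pizarro and Wagner \cite{MW} found them on all elliptic curves when the
field has exactly one quadratic extension. Simplicity alone should not suffice:
Conant, Freitag, Terry, Tran, Walsberg and Ye \cite{CFTTWY}, using the recently
announced proof of the geometric Lang conjecture, construct an unbounded stable
field.

After conics, the first varieties for which the existence of a point is in doubt
are the curves of genus one. Such a curve is a torsor under its Jacobian $E$, and
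the question is whether the Weil--Ch\^atelet group $H^1(K,E)$ vanishes, as it
does over finite fields. The curves treated in \cite{MP} and \cite{MW} are double
covers of the line. A torsor of period $n$ has no map of degree less than $n$ to
the line over $K$, so this is of no direct help for large $n$. Our two main
results have no restriction on the period. All fields have characteristic $0$,
and a field of SU-rank one may carry additional structure.

\begin{thmA}
Let $K$ be an algebraically bounded field of SU-rank one, and let $k\subseteq K$
be an algebraically closed subfield. If $E$ is a quadratic twist, possibly
trivial, of an elliptic curve defined over $k$, then $H^1(K,E)=0$. In particular,
every genus one curve over $K$ whose $j$-invariant lies in
$k\setminus\{0,1728\}$ has a $K$-rational point.
\end{thmA}

\begin{thmB}
Let $K$ be a field of SU-rank one which has a quadratic extension and whose
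absolute Galois group is procyclic. Then $H^1(K,E)=0$ for every elliptic curve
$E$ over $K$ with $\End_K(E)=\Z$. If $K$ contains all roots of unity, then every
genus one curve over $K$ has a $K$-rational point.
\end{thmB}

Theorem A assumes nothing about the Galois group. Perfect PAC fields are
algebraically bounded \cite{ChHr}, so for pure fields that hypothesis is itself
predicted by the conjecture. Theorem B applies to quasi-finite fields of SU-rank
one. In Corollary \ref{real} we return to the setting of \cite{Mon}: if $K$ is
ordered and one of the two theorems applies to $E$ over $K(\sqrt{-1})$, then
torsors under $E$ satisfy the local-global principle which defines PRC fields.

Both proofs follow one plan. The independence theorem solves an equation
$f(x)+c=g(y)$ for all but finitely many $c$. It does not say which $c$ are
exceptional, so it tells us nothing about a given curve. We show that a single
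torsor without points gives rise to \emph{infinitely many} unsolvable equations
of this shape, of bounded degree. They are numerous enough that, by
definability, a generic one is unsolvable, and this is a contradiction. For
Theorem A the equations define curves which cover the torsor with unbounded
degree. For Theorem B they come from discriminants of pencils on isogenous
curves.

Some of the ingredients are adapted from elsewhere. The density theorem of
Section \ref{density} is proved by the method of Green's criterion for
Noether--Lefschetz loci \cite[\S5.3]{Voi}. Colombo and Pirola \cite{CP} applied
that method to curves with non-simple Jacobian. The hyperelliptic curves we use
are the classical ones attached to the Pell--Abel equation and the periodic Toda
lattice. Detecting reducibility by a discriminant goes back to Stickelberger
(see \cite{Swa}), and dividing by longer and longer torsion subgroups is Tate's
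device from \cite{Tat}. As far as we know, the use of these tools together with
definability to find points over simple fields is new.

Our results fall short of Pillay's conjecture, even for curves of genus one and
fields of rank one. Remark \ref{open} lists what is left.

Section \ref{prelim} collects what we need on fields of SU-rank one and on
Weil--Ch\^atelet groups. Section \ref{density} contains the density theorem,
which is purely geometric. Theorem A is proved in Section \ref{constant} and
Theorem B in Section \ref{procyclic}. Section \ref{appl} gives the applications
to ordered fields and to curves of higher genus.

\section{Preliminaries}\label{prelim}

\begin{para}\textbf{Notations and conventions.}
We write $K^{alg}$ for an algebraic closure of $K$, and $\G(K)$ for
$\Gal(K^{alg}/K)$. The group of nonzero squares is $K^{\times2}$, and
$K[u]_{\leq n}$ is the space of polynomials of degree at most $n$. Definable
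means definable with parameters. A \emph{field of SU-rank one} is a field of
characteristic $0$, possibly with additional structure, whose theory is
supersimple with $\SU(x=x)=1$.

In such a field the model theoretic algebraic closure $\acl$ is a pregeometry.
We write $\dim(a/A)$ for its dimension function, which is additive. An element
which is algebraic over a subfield $A$ in the field theoretic sense lies in
$\acl(A)$. We never use the converse.
\end{para}

\subsection{Fields of SU-rank one}

\begin{fact}\label{galois}
Let $K$ be an infinite field definable in a supersimple theory.
\begin{enumerate}
\item $K$ is bounded \cite{PiPo}.
\item $\Br(L)=0$ for every finite extension $L$ of $K$
\cite[Theorem 4.6]{PSW}. Hence $\G(K)$ has cohomological dimension at most $1$
\cite[II.3.1]{Ser}.
\end{enumerate}
\end{fact}

\begin{fact}\label{stab}
Let $G$ be a group definable over a model $M$ of a supersimple theory. Let
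$G^0_M$ be its smallest subgroup of bounded index which is type-definable
over $M$.
\begin{enumerate}
\item $G^0_M$ is an intersection of definable subgroups of finite index
\cite[Theorem 5.5.4]{Wag}.
\item If $p,q,r$ are generic types of $G$ over $M$ which lie in $G^0_M$, then
there are $a\models p$ and $b\models q$ with $ab\models r$
\cite[Proposition 2.2]{PSW}.
\end{enumerate}
\end{fact}

The following standard consequence is our only direct use of the independence
theorem.

\begin{lem}\label{diff}
Let $K$ be a field of SU-rank one, and let $X,Y\subseteq K$ be infinite definable
sets. Then $Y-X=\{y-x: x\in X,\ y\in Y\}$ is cofinite in $K$.
\end{lem}

\begin{proof}
We may assume that $K$ is a monster model and that $X$ and $Y$ are defined over a
small model $M$. The group $(K,+)$ is divisible, so it has no proper subgroup of
finite index. By Fact \ref{stab}(1) we get $K^0_M=K$. The generic types of
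$(K,+)$ over $M$ are the non-algebraic ones. Choose such types $p$ in $Y$ and $q$
in $-X$. If $c\notin M$, then Fact \ref{stab}(2) with $r=\tp(c/M)$ shows that
$c\in Y-X$. So the complement of $Y-X$ is a definable subset of $M$, and it is
finite by saturation.
\end{proof}

\begin{defn}[\cite{vdD}]
A field $K$, possibly with additional structure, is \emph{algebraically bounded}
if for each definable $S\subseteq K^m\times K$ there are
$f_1,\dots,f_s\in K[\bar X,Y]$ with the following property. Whenever a fibre
$S_a$ is finite, there is an $i$ such that $f_i(a,Y)$ is not the zero polynomial
and vanishes on $S_a$.
\end{defn}

\begin{lem}\label{general}
Let $K$ be an algebraically bounded field of SU-rank one, let $Y\subseteq K$ be
infinite and definable, and let $n\geq1$. There is a nonzero polynomial function
$Q$ on $K[u]_{\leq n}$ such that $H(K)\cap Y\neq\emptyset$ whenever $Q(H)\neq0$.
\end{lem}

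\begin{proof}
Write $H=c_0+H^+$, where $H^+=c_1u+\dots+c_nu^n$. Let $S$ be the definable set
of those $H$ with $c_n\neq0$ and $H(K)\cap Y=\emptyset$. If $c_n\neq0$, then
$H^+(K)$ is infinite, and $H\in S$ means that $c_0\notin Y-H^+(K)$. By Lemma
\ref{diff}, all fibres of $S$ over $(c_1,\dots,c_n)$ are finite. Take
polynomials $f_i$ as in the definition, and let $Q$ be $c_n$ times the product
of the nonzero ones.
\end{proof}

\subsection{Weil--Ch\^atelet groups}

For an abelian variety $A$ over $K$, the torsion group $H^1(K,A)$ classifies the
torsors under $A$. The zero class is that of the torsors with a rational point.
The order of the class of a torsor is its \emph{period}, and it divides the
degree of every closed point. For a smooth projective geometrically integral
curve $C$ with Jacobian $J$, the class of $\Pic^d_C$ in $H^1(K,J)$ is $d$ times
that of $\Pic^1_C$. If $\Br(K)=0$, every $K$-point of $\Pic^d_C$ is the class of
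a $K$-rational divisor. In genus one we have $C=\Pic^1_C$.

\begin{lem}\label{WC}
Let $K$ be a field of SU-rank one and let $p$ be a prime.
\begin{enumerate}
\item If $A$ and $B$ are $K$-isogenous abelian varieties, then
$H^1(K,A)[p]\neq0$ if and only if $H^1(K,B)[p]\neq0$.
\item A genus one curve $T$ of period $p$ has a line bundle of degree $p$ defined
over $K$. Every effective $K$-rational divisor of degree $p$ on $T$ is a single
closed point.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Fact \ref{galois}(2) we have $H^2(K,A[m])=0$ for all $m\geq1$. So
$H^1(K,A)$ is divisible, by the Kummer sequence. For some $m\geq1$,
multiplication by $m$ on $A$ factors through $B$. Hence the $p$-primary part of
$H^1(K,A)$ is a quotient of the $p$-primary part of $H^1(K,B)$. The converse
follows by symmetry.

(2) The torsor $\Pic^p_T$ is trivial and $\Br(K)=0$, which gives the line bundle.
The second assertion holds because $p$ divides the degree of every closed point
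of $T$.
\end{proof}

\section{A density theorem}\label{density}

\begin{para}\textbf{Notation and setting.}\label{setting}
Fix an algebraically closed field $k$, an integer $n\geq2$ and a primitive
$n$-th root of unity $\zeta\in k$. Fix also an elliptic curve $E_0$ over $k$ and
a point $t\in E_0[n]$. For $H\in k[u]_{\leq n}$, let
$C_H\subseteq\mathbb{A}^1\times\mathbb{G}_m$ be the affine curve
\[ C_H:\qquad y^n+y^{-n}=H(u). \]
The dihedral group
$D=\langle r,\iota\mid r^n=\iota^2=1,\ \iota r\iota=r^{-1}\rangle$ acts on
$\PP^1$ by $r(y)=\zeta y$ and $\iota(y)=y^{-1}$. It acts on $C_H$ through the
coordinate $y$. It acts on $E_0$ by $r(P)=P+t$ and $\iota(P)=-P$.
\end{para}

We will show that $C_H$ has a $D$-equivariant map to $E_0$ for a Zariski dense
set of $H$. The degrees of these maps are not bounded.

\subsection{The period map}

In this subsection $k=\C$ and $\zeta=e^{2\pi i/n}$. Let $B$ be a small ball
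around $u^n$ in $\C[u]_{\leq n}$. For $H\in B$ the polynomial $H^2-4$ is
squarefree of degree $2n$. So $C_H$ is smooth, and the equation
\[ z^2=H(u)^2-4 \]
defines a smooth affine curve $Z_H^\circ$. Its smooth completion $Z_H$ has genus
$n-1$ and two points at infinity. The holomorphic differentials on $Z_H$ are the
forms $h(u)\,du/z$ with $h\in\C[u]_{\leq n-2}$. Since $B$ is contractible, we can
identify all the groups $H_1(Z_H,\Z)$ with a single free abelian group $L$ of
rank $2n-2$.

The function $\rho=(H+z)/2$ is a unit on $Z_H^\circ$, and $\rho+\rho^{-1}=H$. The
map
\[ \pi:C_H\to Z_H^\circ,\qquad (u,y)\mapsto(u,\,y^n-y^{-n}) \]
is the unramified covering $y^n=\rho$. At the two points at infinity $\rho$ has
orders $n$ and $-n$. Therefore the winding number of $\rho$ along a loop, taken
modulo $n$, defines a homomorphism
\[ \theta:L\to\Z/n\Z. \]
By continuity, $\theta$ does not depend on $H\in B$.

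We need one explicit loop. Take $H=u^n$, and put $\alpha=2^{1/n}$ and
$\xi=e^{\pi i/n}$. Consider the path in the $u$-line which goes straight from the
branch point $\alpha$ to $0$, and then straight to the branch point $\xi\alpha$.
Lift it to the sheet $z=i\sqrt{4-|u|^{2n}}$ and return on the other sheet. Call
the resulting loop $\gamma_0$. Along the path, $H$ decreases from $2$ to $-2$.
So along $\gamma_0$ the function $\rho$ goes once round the unit circle. Thus
$\theta(\gamma_0)=1$, and $C_H$ is connected for every $H\in B$.

\begin{lem}\label{submersion}
The holomorphic map
\[ \Pi:B\times\C[u]_{\leq n-2}\to\Hom(L,\C),\qquad
\Pi(H,h)(\gamma)=\int_\gamma\frac{h(u)\,du}{z}, \]
is a submersion at the point $(u^n,1)$.
\end{lem}

\begin{proof}
We work on the curve $z^2=u^{2n}-4$. For $1\leq a\leq2n-1$ with $a\neq n$, put
$\eta_a=u^{a-1}du/z$. This form is regular on the affine curve. Near infinity it
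is $u^{a-1-n}du$ times a power series in $u^{-2n}$, so it has no residues. Its
periods therefore define an element $[\eta_a]\in\Hom(L,\C)$. We have
\[ \int_{\gamma_0}\eta_a=2(\xi^a-1)\int_0^\alpha
\frac{x^{a-1}\,dx}{i\sqrt{4-x^{2n}}}\neq0. \]
The automorphism $(u,z)\mapsto(\xi u,z)$ multiplies $\eta_a$ by $\xi^a$. So the
$2n-2$ elements $[\eta_a]$ are nonzero eigenvectors with distinct eigenvalues,
and they form a basis of $\Hom(L,\C)$.

For $1\leq a\leq n-1$, the derivative of $\Pi$ in the direction
$(0,u^{a-1})$ is $[\eta_a]$. Now let $n+1\leq a\leq2n-1$. We represent the
elements of $L$ by cycles which avoid the branch points and infinity, and we
differentiate under the integral sign. The derivative of $\Pi$ in the direction
$(u^{a-1-n},0)$ is then given by the periods of $-u^{a-1}du/z^3$. Using
$z\,dz=nu^{2n-1}du$ and $u^{2n}=z^2+4$, we find
\[ d\Big(\frac{u^a}{z}\Big)=(a-n)\,\eta_a-4n\,\frac{u^{a-1}du}{z^3}. \]
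So this derivative equals $-\frac{a-n}{4n}[\eta_a]$. Hence the image of $d\Pi$
contains a basis.
\end{proof}

\subsection{Equivariant maps to an elliptic curve}

\begin{thm}\label{dense}
In the setting of \ref{setting}, let $K$ be a field containing $k$, and let $Q$
be a nonzero polynomial function on $K[u]_{\leq n}$. Then there is
$H\in k[u]_{\leq n}$ with $Q(H)\neq0$ for which there exists a $D$-equivariant
morphism $\varphi:C_H\to E_0$ defined over $k$.
\end{thm}

\begin{proof}
Replacing $k$ by a countable algebraically closed subfield over which $E_0$ is
defined, we may assume that $k$ is countable. Write $Q=\sum q_iQ_i$, where the
$q_i\in K$ are linearly independent over $k$ and the $Q_i$ are nonzero
polynomials over $k$. If $H$ has coefficients in $k$ and $Q_1(H)\neq0$, then
$Q(H)\neq0$. So we may assume that $Q$ is defined over $k$. Embed $k$ in $\C$ in
such a way that $\zeta=e^{2\pi i/n}$. Write $E_0(\C)=\C/\Lambda$, and choose
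$\tau\in\Lambda$ such that $t$ is the class of $\tau/n$.

\begin{claim1}
There are $H\in B$ with $Q(H)\neq0$ and a holomorphic differential $\omega$ on
$Z_H$ such that, for all $\gamma\in L$,
\begin{equation}\label{periods}
\int_\gamma\omega\ \in\ \theta(\gamma)\,\tau+n\Lambda .
\end{equation}
\end{claim1}

\begin{proof}[Proof of Claim 1]
Let $\mathcal{L}$ be the set of $v\in\Hom(L,\Lambda)$ such that
$v(\gamma)\in\theta(\gamma)\tau+n\Lambda$ for all $\gamma$. It is not empty,
because $L$ is free. It is a coset of $\Hom(L,n\Lambda)$, which is a lattice of
full rank in the real vector space $\Hom(L,\C)$. So every nonempty open subset
of $\Hom(L,\C)$ meets $N^{-1}\mathcal{L}$ for all large integers $N$.

By Lemma \ref{submersion}, the map $\Pi$ is open on some open neighbourhood $W$
of $(u^n,1)$. The set $W'=\{(H,h)\in W:Q(H)\neq0\}$ is open and nonempty, and so
is $\Pi(W')$. Hence $N\,\Pi(H,h)\in\mathcal{L}$ for some $(H,h)\in W'$ and some
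$N\geq1$. Take $\omega=Nh(u)\,du/z$.
\end{proof}

\begin{claim2}
For this $H$ there is a $D$-equivariant morphism $C_H\to E_0$ over $\C$.
\end{claim2}

\begin{proof}[Proof of Claim 2]
Recall that $C_H$ is connected. Fix $P_0\in C_H(\C)$ and put
\[ \varphi(P)=\frac1n\int_{P_0}^P\pi^*\omega \pmod\Lambda. \]
The image under $\pi$ of a loop in $C_H$ has $\theta=0$, because $\rho=y^n$. So
$\varphi$ is well defined, by \eqref{periods}. The form $\pi^*\omega$ is
holomorphic on the smooth completion of $C_H$. Thus $\varphi$ extends
holomorphically to the completion, and is algebraic.

The image under $\pi$ of a path from $(u,y)$ to $(u,\zeta y)$ is a loop with
$\theta=1$. By \eqref{periods} we get $\varphi\circ r=\varphi+t$. The involution
$\iota$ changes $z$ into $-z$, so it changes the sign of $\pi^*\omega$. Hence
$\varphi\circ\iota+\varphi$ is a constant $c\in E_0(\C)$. Choose $c'$ with
$2c'=c$ and replace $\varphi$ by $\varphi-c'$. Then
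$\varphi\circ\iota=-\varphi$, and the first relation still holds.
\end{proof}

There is a finitely generated $k$-subalgebra $R$ of $\C$ such that $H$ and
$\varphi$ are defined over $R$, the morphism $\varphi$ is $D$-equivariant over
$R$, and $Q(H)$ is a unit of $R$. By the Nullstellensatz there is a $k$-algebra
homomorphism $R\to k$. The specialization of $(H,\varphi)$ along it has the
required properties.
\end{proof}

\section{Curves of constant modulus}\label{constant}

\begin{proof}[Proof of Theorem A]
Let $E$ be the twist of an elliptic curve $E_0$ over $k$ by a character
$\varepsilon=(-1)^e$, where $e:\G(K)\to\Z/2\Z$. We identify $E(K^{alg})$ with
$E_0(K^{alg})$, on which $\sigma\in\G(K)$ then acts by
$P\mapsto\varepsilon(\sigma)\,\sigma P$.

Every element of $H^1(K,E)$ comes from $H^1(K,E[n])$ for some $n\geq2$. All
points of $E_0[n]$ are defined over $k$, so $\G(K)$ acts on $E[n]$ through
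$\varepsilon$. Hence the Galois module $E[n]$ is a direct sum of two cyclic
submodules. It is therefore enough to treat a cocycle of the form
$\sigma\mapsto a(\sigma)\,t$. Here $t\in E_0[n]$ has order $n$, and
$a:\G(K)\to\Z/n\Z$ is a continuous map with
$a(\sigma\sigma')=a(\sigma)+\varepsilon(\sigma)a(\sigma')$. We use the setting of
\ref{setting} for these $n$ and $t$. The cocycle identity says that
\[ \delta:\G(K)\to D,\qquad \delta(\sigma)=r^{a(\sigma)}\iota^{e(\sigma)} \]
is a homomorphism.

Let $V$ be one of the $k$-varieties with an action of $D$ from \ref{setting}.
The actions of $D$ and $\G(K)$ on $V(K^{alg})$ commute, because $k\subseteq K$.
Let $V^\delta$ be the corresponding twisted form of $V$ over $K$. Its rational
points are
\[ V^\delta(K)=\{P\in V(K^{alg}):\ \delta(\sigma)\,\sigma P=P
\text{ for all }\sigma\in\G(K)\}. \]
A point $P\in E_0^\delta(K)$ satisfies
$a(\sigma)t=P-\varepsilon(\sigma)\sigma P$ for all $\sigma$. So our cocycle is a
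coboundary as soon as $E_0^\delta(K)\neq\emptyset$.

The curve $(\PP^1)^\delta$ is a smooth conic. Since $\Br(K)=0$, it is isomorphic
to $\PP^1$ over $K$. The function $y^n+y^{-n}$ is $D$-invariant, so it descends
to a nonconstant $K$-rational function on this conic. Therefore
\[ Y=\{y^n+y^{-n}:\ y\in(\PP^1)^\delta(K),\ y\neq0,\infty\} \]
is the set of finite values on $\PP^1(K)$ of a nonconstant rational function over
$K$. In particular it is an infinite definable subset of $K$.

Let $Q$ be given by Lemma \ref{general} for $Y$ and $n$. By Theorem \ref{dense}
there are $H\in k[u]_{\leq n}$ with $Q(H)\neq0$ and a $D$-equivariant morphism
$\varphi:C_H\to E_0$ over $k$. By the choice of $Q$, there are $u\in K$ and
$y\in(\PP^1)^\delta(K)\setminus\{0,\infty\}$ such that $H(u)=y^n+y^{-n}$. This
means that $(u,y)\in C_H^\delta(K)$. The morphism $\varphi$ commutes with $D$ and
with $\G(K)$, so $\varphi(u,y)\in E_0^\delta(K)$. This proves that $H^1(K,E)=0$.

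Finally, an elliptic curve over $K$ whose $j$-invariant lies in
$k\setminus\{0,1728\}$ is a quadratic twist of a curve over $k$. This gives the
last assertion.
\end{proof}

\section{Fields with procyclic Galois group}\label{procyclic}

In this section we do not assume algebraic boundedness. For a prime $p$, put
\[ J_p(K)=\{j(E):\ E\text{ is an elliptic curve over }K\text{ with }
H^1(K,E)[p]\neq0\}. \]
We show first that $J_p(K)$ is finite, under a hypothesis on discriminants. We
then use isogenies to show that a nontrivial torsor would make it infinite.

\subsection{Discriminants of pencils}

The discriminant of a finite extension of $K$ is the determinant of its trace
form, viewed in $K^\times/K^{\times2}$.

\begin{prop}\label{finite}
Let $K$ be a field of SU-rank one and let $p$ be a prime. Suppose that some
$\nu\in K^\times$ does not represent the discriminant of any field extension of
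$K$ of degree $p$. Then $J_p(K)$ is finite.
\end{prop}

\begin{proof}
Since $K$ is bounded, there is a finite Galois extension $N/K$ which contains all
extensions of degree $p$. By Lemma \ref{WC}(2) and Riemann--Roch, a genus one
curve of period $p$ has a closed point of degree $p$. Hence, for every elliptic
curve $E$ over $K$,
\[ H^1(K,E)[p]=H^1(\Gal(N/K),E(N))[p]. \]
The field $N$ and its automorphisms over $K$ are interpretable in $K$, and a
cocycle is a finite tuple of points of $E(N)$. So the nonvanishing of the right
hand side is a first order condition on the coefficients of a Weierstrass
equation for $E$.

Suppose that $J_p(K)$ is infinite, and let $M$ be a $|K|^+$-saturated elementary
extension of $K$. By compactness and the injectivity of inflation, there is an
elliptic curve $E$ over $M$ with $j:=j(E)\notin K$ and $H^1(M,E)[p]\neq0$. The
hypothesis on $\nu$ is first order, so it holds in $M$. Since $K$ has finitely
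many square classes, every square class of $M$ meets $K$. From now on $\acl$ and
$\dim$ are computed in $M$.

Let $T$ be a torsor under $E$ of period $p$. Let $\mathcal{O}(1)_T$ be a line
bundle of degree $p$ on $T$, and let $W$ be its space of global sections, which
has dimension $p$. Choose a finite tuple $b$ from $M$, containing $j$, such that
$T$, $\mathcal{O}(1)_T$ and a basis of $W$ are defined over $\Q(b)$. Choose
$s_0,s_1\in W$ whose $2p$ coordinates in this basis are $\acl$-independent over
$Kb$. These coordinates are in particular algebraically independent over
$\Q(b)$. As $p\geq2$, the linear system of $\mathcal{O}(1)_T$ has no base points,
so $s_0$ and $s_1$ have no common zero. Thus
\[ f=s_0/s_1:T\to\PP^1 \]
is a morphism of degree $p$ defined over $M$. It determines the point
$[s_0:s_1]$ of $\PP(W\oplus W)$, and $\dim([s_0:s_1]/Kb)=2p-1$.

Let
\[ F(x)=x^m+a_{m-1}x^{m-1}+\dots+a_0\in M[x] \]
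be the monic squarefree polynomial whose roots are the finite branch points of
$f$. Put $a=(a_0,\dots,a_{m-1})$. By the Riemann--Hurwitz formula, the
ramification divisor of $f$ has degree $2p$. Hence $m\leq2p$.

\begin{claim1}
We have $m=2p$, and $a_0,\dots,a_{2p-1}$ are $\acl$-independent over $K$.
\end{claim1}

\begin{proof}[Proof of Claim 1]
Over $M^{alg}$ there are, up to isomorphism, only finitely many connected covers
of $\PP^1$ of degree $p$ which are unramified outside $\infty$ and the roots of
$F$. The $j$-invariants of those of genus one form a finite set, which is stable
under $\mathrm{Aut}(M^{alg}/\Q(a))$. So $j$ is algebraic over $\Q(a)$.

The curve $T_{M^{alg}}$ has only finitely many automorphisms which preserve the
class of $\mathcal{O}(1)_T$. So each of these covers arises from only finitely
many points of $\PP(W\oplus W)(M^{alg})$. The finite set of points obtained in
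this way is stable under $\mathrm{Aut}(M^{alg}/\Q(a,b))$. So $[s_0:s_1]$ is
algebraic over $\Q(a,b)$, and therefore $\dim(a/Kb)\geq2p-1$.

Since $j\in\acl(a)$, since $j\notin K=\acl(K)$, and since $j$ occurs in $b$, we
obtain
\[ \dim(a/K)=\dim(j/K)+\dim(a/Kj)\geq1+\dim(a/Kb)\geq2p. \]
The tuple $a$ has length $m\leq2p$, so the claim follows.
\end{proof}

\begin{claim2}
There is $\lambda\in M^\times$ such that
$\lambda F(x_0)\notin\nu M^{\times2}$ for all $x_0\in M$.
\end{claim2}

\begin{proof}[Proof of Claim 2]
Let $R$ be the integral closure of $M[x]$ in the function field of $T$, where
$x=f$. It is a free $M[x]$-module of rank $p$. The ramification divisor has
degree $2p$, and there are $2p$ finite branch points by Claim 1. So each of them
contributes exactly $1$ to that degree. It follows that the discriminant of a
basis of $R$ is $\lambda F$ for some $\lambda\in M^\times$.

Let $x_0\in M$. The algebra $R/(x-x_0)R$ is the coordinate ring of the fibre
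$f^{-1}(x_0)$, and its discriminant is $\lambda F(x_0)$. By Lemma \ref{WC}(2)
this fibre is a single closed point, so the algebra is a field of degree $p$ over
$M$. Its discriminant is not represented by $\nu$.
\end{proof}

Choose $\nu'\in K^\times$ in the square class of $\nu/\lambda$. Put
\[ X=\{F(x)-a_0:\ x\in M\},\qquad Y=\nu'M^{\times2}. \]
Both sets are infinite and definable over $Ka_1\dots a_{2p-1}$. By Lemma
\ref{diff} the complement of $Y-X$ is finite, so it is contained in
$\acl(Ka_1\dots a_{2p-1})$. By Claim 1 it does not contain $a_0$. Hence there is
$x_0\in M$ with $F(x_0)\in\nu'M^{\times2}$, that is,
$\lambda F(x_0)\in\nu M^{\times2}$. This contradicts Claim 2.
\end{proof}

\subsection{Isogenies}

\begin{lem}\label{infinite}
Let $K$ be a field of SU-rank one with $\G(K)$ procyclic. Let $E$ be an elliptic
curve over $K$ with $H^1(K,E)[p]\neq0$. Suppose that $\End_K(E)=\Z$, or that $K$
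contains all roots of unity of $p$-power order. Then $J_p(K)$ is infinite.
\end{lem}

\begin{proof}
By Lemma \ref{WC}(1), it suffices to find infinitely many $j$-invariants of
curves which are $K$-isogenous to $E$. Let $\sigma$ be a topological generator of
$\G(K)$. Let $T_p$ be the Tate module of $E$, and put $V_p=T_p\otimes\Q_p$.

The group $H^1(K,E[p^\infty])$ maps onto the $p$-primary part of $H^1(K,E)$, so
it is nonzero. Evaluation of cocycles at $\sigma$ embeds it in the cokernel of
$\sigma-1$ on $E[p^\infty]=V_p/T_p$. So $\sigma-1$ is not surjective on $V_p$,
and $\sigma$ fixes a primitive vector of $T_p$. This gives points $P_m\in E(K)$
of order $p^m$ with $pP_{m+1}=P_m$. Put $E_m=E/\langle P_m\rangle$.

Suppose first that $\End_K(E)=\Z$. Then $\End_K(E_m)=\Z$ for all $m$. For
$m<m'$ there is a $K$-isogeny $E_m\to E_{m'}$ with cyclic kernel of order
$p^{m'-m}$. Multiplication by an integer never has a nontrivial cyclic kernel, so
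$E_m$ and $E_{m'}$ are not isomorphic over $K$. Since $K$ is bounded, the group
$K^\times/(K^\times)^{12}$ is finite. So each $j$-invariant belongs to only
finitely many $K$-isomorphism classes. Hence $j(E_m)$ takes infinitely many
values.

Suppose now that $\Phi=\End_K(E)\otimes\Q$ is an imaginary quadratic field and
that $K$ contains the roots of unity of $p$-power order. The space $V_p$ is free
of rank one over $\Phi\otimes\Q_p$, and $\sigma$ commutes with $\Phi$. So
$\sigma$ acts as an element of $\Phi\otimes\Q_p$, and this action is semisimple.
It has $1$ as an eigenvalue, and it has determinant $1$ by the Weil pairing.
Hence $\sigma$ acts trivially, and $E[p^\infty]\subseteq E(K)$.

As $E$ has complex multiplication, $E_{K^{alg}}$ descends to $\Q^{alg}$. Embed
$\Q^{alg}$ in $\C$, and write the resulting complex curve as $\C/(\Z+\Z\tau)$
with $\mathrm{Im}\,\tau>0$. The quotient by the subgroup generated by $p^{-m}$
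corresponds to a curve $K$-isogenous to $E$, and its $j$-invariant is
$j(p^m\tau)$. These numbers tend to infinity with $m$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $p$ be a prime. If $p=2$, then $\nu=1$ satisfies the hypothesis of
Proposition \ref{finite}, because the discriminant of a quadratic field extension
is not a square. If $p$ is odd, every extension of $K$ of degree $p$ is cyclic,
so its discriminant is a square. Then any non-square $\nu$ satisfies the
hypothesis, and there is one because $K$ has a quadratic extension. So $J_p(K)$
is finite for every $p$.

Let $E$ be an elliptic curve over $K$, and suppose that $\End_K(E)=\Z$ or that
$K$ contains all roots of unity. By Lemma \ref{infinite} we have
$H^1(K,E)[p]=0$ for every $p$. Since $H^1(K,E)$ is a torsion group, it is zero.
\end{proof}

\section{Applications}\label{appl}

\subsection{The local-global principle over ordered fields}

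If $K$ is a bounded PRC field, then $K(\sqrt{-1})$ is a bounded PAC field (see
\cite{Pre,Mon}). As a pure field it is therefore algebraically bounded and of
SU-rank one. Going in the opposite direction, we recover the defining property
of PRC fields for our curves.

\begin{fact}[Scheiderer \cite{Sch1,Sch2}]\label{sch}
Let $K$ be a field such that $\G(K(\sqrt{-1}))$ has cohomological dimension at
most $1$, and let $A$ be a finite $\G(K)$-module. Then the restriction map
$H^2(K,A)\to\prod_R H^2(R,A)$ is injective, where $R$ runs over the real
closures of $K$.
\end{fact}

\begin{cor}\label{real}
Let $K$ be a formally real field and let $E$ be an elliptic curve over $K$.
Suppose that the pure field $K(\sqrt{-1})$ and the base change of $E$ to it
satisfy the hypotheses of Theorem A or of Theorem B. Then a torsor under $E$ has
a $K$-rational point if and only if it has a point in every real closure of $K$.
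\end{cor}

\begin{proof}
We have $H^1(K(\sqrt{-1}),E)=0$. By restriction and corestriction, $H^1(K,E)$ is
killed by $2$. So the connecting map $H^1(K,E)\to H^2(K,E[2])$ of the Kummer
sequence is injective. It commutes with restriction to the real closures. By
Fact \ref{galois}(2) for $K(\sqrt{-1})$, we can apply Fact \ref{sch} to $E[2]$.
Hence a class which vanishes in every real closure is zero. The other direction
is clear.
\end{proof}

\subsection{Curves of higher genus}

\begin{cor}\label{higher}
Let $K$ be a field of SU-rank one, and let $C$ be a smooth projective
geometrically integral curve over $K$. Suppose that its Jacobian is
$K$-isogenous to a product of elliptic curves, each of which satisfies the
hypotheses of Theorem A or of Theorem B. Then $C$ has a $K$-rational divisor of
degree one. If $\G(K)$ is a pro-$p$ group, then $C$ has a $K$-rational point.
\end{cor}

\begin{proof}
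By the two theorems and Lemma \ref{WC}(1), every torsor under the Jacobian is
trivial. So $\Pic^1_C$ has a $K$-point. Since $\Br(K)=0$, it is the class of a
$K$-rational divisor. Some closed point in the support of this divisor has degree
prime to $p$. If $\G(K)$ is a pro-$p$ group, that degree is $1$.
\end{proof}

\begin{rem}
In Theorems A and B, SU-rank one cannot be replaced by NTP$_2$, because
valuations then give local obstructions. The field $\C((t))$ is NIP and
algebraically bounded. It contains $\C$, and its absolute Galois group is
$\widehat{\Z}$. Yet $H^1(\C((t)),E)\cong(\Q/\Z)^2$ for every elliptic curve $E$
over $\C$.
\end{rem}

\begin{rem}\label{open}
For genus one curves over fields of SU-rank one, the main case which we leave
open is that of a $j$-invariant lying in no algebraically closed subfield, over
a field whose Galois group is not procyclic of even order. An example is the
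case $\G(K)\cong\Z_p$ for a large prime $p$. We also leave open fields of
positive characteristic and fields of higher SU-rank.

The proof of Theorem A does not extend as it stands beyond elliptic curves.
Modulo affine changes of $u$, the curves $Z_H$ have $n-1$ moduli, and a map to a
given elliptic curve imposes $n-1$ conditions. This leaves no room for maps to a
given abelian variety of higher dimension.
\end{rem}

\end{document}
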